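\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathtools,mathrsfs,enumerate}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\G}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\der}{\mathfrak d}
\newcommand{\rr}{\mathbb R}
\newcommand{\hh}{\mathbb H}
\newcommand{\bb}{\mathbf b}
\newcommand{\vv}{\mathbf v}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\Dh}{D_{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\star_\eps}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
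\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Contact velocities without Sobolev regularity]{Transport and flow for contact velocities without Sobolev regularity in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which derivatives of a contact vector field on a Carnot group are needed for the DiPerna--Lions theory. Besides the usual bounds on the field and on its divergence, Sobolev or $BV$ regularity is required only along the horizontal planes that split off from the Lie algebra, and only for the components in those planes. If there is no such plane, as in the Engel group and in all jet groups other than the Heisenberg groups, renormalization and well-posedness hold with no regularity assumption. In every other Carnot group they fail without one. The proof combines Cartan's classification of primitive Lie algebras with an iterated commutator estimate.
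\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the \emph{transport equation}
\begin{equation}\label{eq_transport}
\begin{cases}
\partial_\tau u-\langle\bb,\nabla u\rangle+cu=0&\text{in }(0,\bar\tau)\times\G\\
u(0,\cdot)=u_0&\text{in }\G
\end{cases}
\end{equation}
and the \emph{flow equation}
\begin{equation}\label{eq_flow}
\dot\Phi(\tau,p)=\bb(\tau,\Phi(\tau,p)),\qquad \Phi(0,p)=p,
\end{equation}
on a Carnot group $\G$ with Lie algebra $\g=V_1\oplus\dots\oplus V_s$. The velocity $\bb$ is a \emph{contact vector field}: for every $X\in V_1$, the distributional bracket $[X,\bb]$ is horizontal. We ask which derivatives of $\bb$, apart from its divergence, must be controlled for these problems to be well posed.

\medskip
In Euclidean spaces, well-posedness was proved by DiPerna and Lions \cite{DL} for Sobolev velocities and by Ambrosio \cite{A} for $BV$ velocities, while Depauw \cite{Dep} showed that it fails for general bounded divergence-free ones. For contact velocities with \emph{horizontal} Sobolev regularity, it was obtained by Ambrosio, Somma, Verzellesi and Vittone \cite{ASVV} in Heisenberg groups, and by Somma, Verzellesi and Vittone \cite{SVV} in all Carnot groups. The main result of \cite{SVV}, which is our starting point, says that solutions in $L^\infty(0,\bar\tau;L^\theta)$ are renormalized as soon as every component of $\bb$ belongs to $L^1(0,\bar\tau;W^{1,\theta'}_{\mathcal H,\mathrm{loc}})$.

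\medskip
We show that much of this assumption, and often all of it, can be dropped. Call a two-dimensional subspace $W\subseteq V_1$ a \emph{flexible plane} if, for some subspace $W'$,
\begin{equation}\label{eq_flexible}
V_1=W\oplus W',\qquad [W,\,W'\oplus V_2\oplus\dots\oplus V_s]=\{0\}.
\end{equation}
For contact velocities with $\bb,\divv\bb\in L^1(0,\bar\tau;L^{\theta'}_{\mathrm{loc}})$, we prove the following.
\begin{itemize}
\item[(i)] If $\G$ has no flexible plane, then $\bb$ has the renormalization property, with no further assumption.
\item[(ii)] In an arbitrary Carnot group, it suffices that, for every splitting \eqref{eq_flexible}, the $W$-components of $\bb$ have derivatives along $W$ in $L^1(0,\bar\tau;L^{\theta'}_{\mathrm{loc}})$. For bounded solutions, these derivatives may be measures.
\item[(iii)] Every splitting \eqref{eq_flexible} carries a divergence-free contact velocity for which uniqueness fails, and whose horizontal differential vanishes outside the $2\times2$ block in (ii).
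\end{itemize}
Under bounds on the divergence and on the growth of $\bb$, (i) and (ii) give well-posedness of \eqref{eq_transport} and \eqref{eq_flow}. In fact, Theorem~\ref{thm_main} settles every hypothesis that asks for the integrability of an automorphism-invariant space of entries of the horizontal differential: it gives an algebraic condition which is necessary and sufficient for such a hypothesis to imply renormalization. In $\rr^n$, (ii) is the result of \cite{DL,A}, and in Heisenberg groups it adds the $BV$ case to \cite{ASVV}.

\medskip
In \emph{rigid} groups, where smooth contact fields form a finite-dimensional space (see \cite{T,OW}), statement (i) is no surprise, because Lelmi \cite{Lel} proved that weak contact fields are smooth there. However, (i) also covers nonrigid groups, such as the model filiform groups of step at least three, where a component of a contact field can be an arbitrary bounded measurable function of one variable (Example~\ref{ex_engel}).

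\medskip
The reason behind (i) and (ii) is that, in suitable global coordinates, all contact fields are triangular:
\[
\bb=\bb_1(y_1,\dots,y_m)+\bb_2(y_2,\dots,y_m)+\dots+\bb_m(y_m),
\]
where $\bb_j$ points in the directions of the block of variables $y_j$. As Le Bris and Lions \cite{LL} and Lerner \cite{Ler} showed in the Euclidean setting, one then needs regularity of $\bb_j$ only in $y_j$. We prove that this regularity is a consequence of the contact condition, unless a flexible plane prevents it. Our decomposition into primitive pieces is in the spirit of Guillemin's Jordan--H\"older theory \cite{G68}. Invariant coset foliations for Sobolev mappings of nonrigid Carnot groups were found, by other methods, by Kleiner, M\"uller and Xie \cite{KMX}.

\medskip
Here is the plan of the paper. Section~\ref{sec_prelim} fixes the notation and recalls Cartan's classification. In Section~\ref{sec_contact} we discuss contact fields and flexible planes. In Section~\ref{sec_triangular} we construct the triangular coordinates, and we show that each diagonal block is either smooth in its own variables, or modeled on a Euclidean space or on a Heisenberg group.

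\medskip
Section~\ref{sec_automatic} is the core of the paper. We consider the space of those first derivatives of contact fields which escape all a priori estimates. If this space acts nontrivially on a diagonal block, its invariance properties force it to contain a copy of $\mathfrak{sl}_2(\rr)$ acting on a flexible plane.

\medskip
Section~\ref{sec_commutator} contains the commutator estimate for a single block. In Section~\ref{sec_wp} we state and prove the main results.

\section{Preliminaries}\label{sec_prelim}
\subsection{Main notation}
Throughout, $\bar\tau\in(0,\infty]$, $\theta\in[1,\infty]$, and $\theta'$ is the conjugate exponent. Vector fields act on functions as derivations. When $u\bb$ and $u\divv\bb$ are locally integrable, we set
\begin{equation}\label{eq_bu}
\bb u=\langle\bb,\nabla u\rangle\coloneqq\divv(u\bb)-u\divv\bb .
\end{equation}
This expression does not change if the reference measure is multiplied by a smooth positive density, so it can be computed in any smooth coordinates.

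\subsection{Carnot groups}
Let $\G$ be a connected, simply connected Lie group of dimension $n$, whose algebra of left-invariant vector fields splits as $\g=V_1\oplus\dots\oplus V_s$, with $[V_1,V_i]=V_{i+1}$ and $V_{s+1}=\{0\}$. We use exponential coordinates $p=(x^1,\dots,x^s)$, $x^i\in V_i$, in which the identity is $0$ and the Lebesgue measure is bi-invariant. We write $L_p,R_p$ for translations, $\delta_\lambda$ for dilations, $Q=\sum_i i\dim V_i$, and $Y^r$ for the right-invariant field that agrees with $Y\in\g$ at $0$. An endomorphism of $\g$, or of a graded subquotient of $\g$, has \emph{degree} $k$ if it maps the $i$-th layer into the $(i-k)$-th layer for all $i$.

Let $\der$ be the Lie algebra of derivations of $\g$ of degree $0$. By restriction, we also regard $\der$ as a subalgebra of $\End(V_1)$, and we denote by $\Tr D$ the trace of $D\in\der$ on the whole of $\g$. Let $\vv_D$ be the vector field that generates the automorphisms $e^{tD}$ of $\G$. The generator $E$ of the dilations $\delta_{e^t}$ is of this form.

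In the left-invariant frame, a vector field $\bb$ corresponds to a map $b=b^1+\dots+b^s\colon\G\to\g$, with $b^i\in V_i$. For $X\in\g$, the field $[X,\bb]$ then corresponds to
\[
A_\bb X\coloneqq Xb+[X,b],
\]
where the last bracket is taken pointwise in $\g$. Thus $A_\bb$ is an $\End(\g)$-valued distribution, and
\[
\divv\bb=\tr A_\bb,\qquad A_{Y^r}=0,\qquad A_{\vv_D}=D.
\]
If $\bb$ is smooth and vanishes at $0$, then $A_\bb(0)$ is its linear part. For $h\in\G$ and for an automorphism $\phi$,
\begin{equation}\label{eq_covariance}
\begin{gathered}
A_{(L_h)_*\bb}(hp)=A_\bb(p),\qquad A_{\phi_*\bb}(\phi(p))=\phi A_\bb(p)\phi^{-1},\\
A_{(R_h)_*\bb}(ph)=\Ad_h^{-1}A_\bb(p)\Ad_h .
\end{gathered}
\end{equation}

\subsection{Primitive Lie algebras}
A Lie algebra of formal vector fields at $0\in\rr^d$ is \emph{transitive} if its values at $0$ span $\rr^d$. It is \emph{primitive} if, in addition, the fields vanishing at $0$ form a maximal subalgebra. The following classification goes back to Cartan \cite{C} (see also \cite{G70}). Its real form is due to Morimoto and Tanaka \cite{MT} and to Shnider \cite{S}. We combine it with the fact that isomorphisms of transitive Lie algebras are induced by formal changes of coordinates \cite{GS}.

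\begin{theorem}\label{thm_cartan}
Let $\widehat{\mathcal S}$ be an infinite-dimensional primitive Lie algebra of formal vector fields at $0\in\rr^d$, closed in the topology of formal power series. In suitable formal coordinates, one of the following holds.
\begin{enumerate}[\rm(1)]
\item $\widehat{\mathcal S}$ consists of all fields, or of all fields with zero divergence, or of all fields with constant divergence.
\item $d=2k$, and $\widehat{\mathcal S}$ consists of all fields preserving $\sum_{i=1}^k dx_{2i-1}\wedge dx_{2i}$, either exactly or up to a constant factor.
\item $d=2k+1\geq3$, and $\widehat{\mathcal S}$ consists of all fields preserving the kernel of $dx_d-\sum_{i=1}^kx_{2i}\,dx_{2i-1}$.
\item $d=2k$, and every element of $\widehat{\mathcal S}$ preserves the complex structure of $\mathbb C^k$.
\end{enumerate}
\end{theorem}

\section{Contact vector fields}\label{sec_contact}
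A locally integrable vector field $\bb$ is a \emph{contact vector field} if $A_\bb V_1\subseteq V_1$, that is, if
\begin{equation}\label{eq_contact}
Xb^{i+1}=-[X,b^i]\qquad\text{for all $X\in V_1$ and $1\le i<s$}
\end{equation}
in the sense of distributions. Under horizontal Sobolev regularity, this is the notion used in \cite{SVV}. The \emph{horizontal differential} of $\bb$ is the distribution
\[
\Dh\bb\coloneqq A_\bb|_{V_1},\qquad (\Dh\bb)X=Xb^1.
\]
Fix once and for all a nonnegative $\eta\in C_c^\infty(\G)$ with integral $1$. The averages of left translates
\begin{equation}\label{eq_leftmoll}
\bb^\eps\coloneqq\int_\G\eta(q)\,(L_{\delta_\eps(q)})_*\bb\,dq
\end{equation}
are smooth contact fields, and $\divv\bb^\eps$ and $\Dh\bb^\eps$ are the same averages of $\divv\bb$ and $\Dh\bb$.

Let $\LL$ be the Lie algebra of polynomial contact fields. It is graded by $\LL_k=\{\bb\in\LL:[E,\bb]=k\bb\}$, $k\geq-s$. If $\bb\in\LL_k$, then $b^i$ is homogeneous of degree $i+k$. The next lemma is part of Tanaka's theory \cite{T}, and we include its short proof.

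\begin{lemma}\label{lem_tanaka}
We have $\LL_{-k}=\{Y^r:Y\in V_k\}$ for $k\geq1$, and $\LL_0=\{\vv_D:D\in\der\}$. Set
\[
\mathfrak A_k\coloneqq\{A_\bb(0):\bb\in\LL_k\},\qquad \mathfrak A\coloneqq\bigoplus_{k\geq0}\mathfrak A_k,
\]
so that $\mathfrak A_k$ has degree $k$ and $\mathfrak A_0=\der$. If $\bb$ is a smooth contact field, then the homogeneous terms of its Taylor series at $0$ belong to $\LL$, the map $A_\bb$ takes values in $\mathfrak A$, and its component of degree $0$ is $\Dh\bb$. Consequently, for every contact field, $\Dh\bb$ is $\der$-valued and
\begin{equation}\label{eq_div}
\divv\bb=\Tr\Dh\bb .
\end{equation}
\end{lemma}
\begin{proof}
The fields $Y^r$ and $\vv_D$ are contact. If $\bb\in\LL_{-k}$ vanishes at $0$, then $b^1=\dots=b^k=0$, and \eqref{eq_contact} shows inductively that the other components are constant, hence zero. If $\bb\in\LL_0$, the formula $[Y^r,\bb]=(DY)^r$ defines an element $D\in\der$. The field $\bb-\vv_D$ commutes with all right-invariant fields and vanishes at $0$, so it is zero.

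The assertion on Taylor series follows from the homogeneity of \eqref{eq_contact}. For $p\in\G$, the contact field
\begin{equation}\label{eq_bp}
\bb^{(p)}\coloneqq(L_{p^{-1}})_*\bb-b(p)^r
\end{equation}
vanishes at $0$ and has linear part $A_\bb(p)$. Hence $A_\bb(p)\in\mathfrak A$. Endomorphisms of positive degree vanish on $V_1$ and have zero trace. This proves the remaining assertions for smooth fields, and \eqref{eq_leftmoll} gives the general case.
\end{proof}

\subsection{Flexible planes}
We call $(W,W')$ a \emph{flexible pair} if $\dim W=2$ and \eqref{eq_flexible} holds. We denote by $\pi_W$ the projection of $\g$ onto $W$ along $W'\oplus V_2\oplus\dots\oplus V_s$, and we set
\[
\mathfrak{sl}(W,W')\coloneqq\{S\circ\pi_W:S\in\End(W),\ \tr S=0\}.
\]
By \eqref{eq_flexible}, $\mathfrak{sl}(W,W')\subseteq\der$. By the Jacobi identity, $[W,W]$ is central. Note also that $\ad_X$ has rank at most one for every $X\in W$, and that $W$ is central if it is abelian.

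\begin{example}\label{ex_none}
There is no flexible plane if $\dim V_1=2$ and $s\geq3$, because $[V_1,V_2]\neq\{0\}$. There is none in the jet group $J^k(\rr^a,\rr^l)$, $k\geq1$, unless $k=l=1$, which is the Heisenberg case. Indeed, the directions of the $k$-th order derivatives span an abelian subspace $P\subseteq V_1$ with no nonzero central element, while $\ad_X$ maps onto $V_2\oplus\dots\oplus V_s$ for every $X\in V_1\setminus P$.
\end{example}

\begin{example}\label{ex_engel}
In the Engel group, with $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$, the solutions to \eqref{eq_contact} are
\[
\bb=(X_3\psi)X_1+(X_1^2\psi)X_2-(X_1\psi)X_3+\psi X_4,\qquad X_2\psi=0,
\]
and $\divv\bb=2X_4\psi-(X_1X_3+X_3X_1)\psi$. Our results only require two derivatives of $\psi$, whereas horizontal Sobolev regularity of $\bb$ involves three. For $\psi=f(x_1)$, the component $f''(x_1)$ along $X_2$ may be any bounded measurable function.
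\end{example}

\section{Triangular structure of contact vector fields}\label{sec_triangular}
The subalgebra $\LL_{\geq0}$ has codimension $n$ in $\LL$. We can therefore fix a chain of subalgebras
\[
\LL_{\geq0}=\PP_0\subsetneq\PP_1\subsetneq\dots\subsetneq\PP_m=\LL
\]
in which each term is maximal in the next one. Since $\PP_j$ contains $E$, it is graded. Thus $\PP_j=\h_j^r\oplus\LL_{\geq0}$ for graded subalgebras $\{0\}=\h_0\subsetneq\dots\subsetneq\h_m=\g$. Set
\[
H_j=\exp\h_j,\qquad F_j=H_j/H_{j-1},\qquad T_j=\h_j/\h_{j-1},\qquad d_j=\dim T_j.
\]

Choose a basis $Z_1,\dots,Z_n$ of $\g$, made of homogeneous elements, such that all its initial segments span subalgebras, among which are the $\h_j$. To obtain it, pass from $\h_{j-1}$ to $\h_j$ by adding at each step an element of the highest layer available. The map $(t_1,\dots,t_n)\mapsto\exp(t_nZ_n)\cdots\exp(t_1Z_1)$ is a polynomial diffeomorphism with polynomial inverse and constant Jacobian (see \cite[Section 1.2]{CG}). Grouping the factors, we write
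\[
p=\gamma_m(y_m)\cdots\gamma_1(y_1),\qquad y_j\in\rr^{d_j},\quad\gamma_j(y_j)\in H_j.
\]
The cosets $pH_j$ are the level sets of $z_j\coloneqq(y_{j+1},\dots,y_m)$. The coordinate $y_j$ identifies $F_j$ with $\rr^{d_j}$, the tangent space of $F_j$ at $0$ is $T_j$, and dilations act diagonally on $F_j$ with weights in $\{1,\dots,s\}$. We split a vector field as $\bb=\bb_1+\dots+\bb_m$, where $\bb_j$ is its part along the variables $y_j$, and we write $\nabla_j,\divv_j$ for derivatives in $y_j$.

\begin{lemma}\label{lem_triangular}
The elements of $\mathfrak A$ preserve every $\h_j$. If $\bb$ is a smooth contact field, then $\bb_j$ depends only on $(y_j,z_j)$. Moreover, for every $z$, the field $\bb_j(\cdot,z)$ on $F_j$ belongs to
\[
\mathcal V_j\coloneqq\{\bb'_j(\cdot,0):\ \bb'\text{ is a smooth contact field tangent to }H_j\}.
\]
\end{lemma}
\begin{proof}
If $\bb\in\LL_{\geq0}$ and $Y\in\h_j$, then $A_\bb(0)Y=[Y^r,\bb](0)\in\h_j$, because $\PP_j$ is a subalgebra. This is the first assertion. By Lemma~\ref{lem_tanaka}, the bracket with a smooth contact field therefore preserves the fields tangent to the cosets of $H_j$. Applying this to coordinate fields gives the second assertion.

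Write $\gamma(z)=\gamma_m(y_m)\cdots\gamma_{j+1}(y_{j+1})$, and fix $z$. Let $Y\in\g$ be the left translate to $0$ of the derivative of $\gamma$ at $z$ in the direction $(\bb_{j+1}+\dots+\bb_m)(z)$. The contact field $\bb'=(L_{\gamma(z)^{-1}})_*\bb-Y^r$ equals $(\bb_1+\dots+\bb_j)(\cdot,z)$ on $H_j$. This proves the last assertion.
\end{proof}

In particular, a smooth contact field is tangent to $H_j$ if and only if $b(0)\in\h_j$. The space $\mathcal V_j$ is invariant under the action of $H_j$ on $F_j$, and it contains the generators of this action.

Let $\mathcal S_j\subseteq\mathcal V_j$ be the image of $\PP_j$. It is a graded, transitive Lie algebra of polynomial vector fields, and its elements vanishing at $0$ come exactly from $\PP_{j-1}$. Its formal completion $\widehat{\mathcal S}_j$ contains the Taylor series at $0$ of every element of $\mathcal V_j$, by Lemma~\ref{lem_tanaka}. It is primitive: a subalgebra of $\widehat{\mathcal S}_j$ containing all the fields that vanish at $0$ is determined by its preimage in $\PP_j$, which must be $\PP_{j-1}$ or $\PP_j$.

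Denote by $A_\bb^j$ the endomorphism of $T_j$ induced by $A_\bb$. For $\bb\in\PP_{j-1}$, let $\lambda_j(\bb)\in\End(T_j)$ be the linear part at $0$ of $\bb_j(\cdot,0)$. The map $\lambda_j$ is an anti-homomorphism which preserves degrees, and
\begin{equation}\label{eq_isotropy}
\lambda_j(Y^r)=\ad_Y\quad\text{for }Y\in\h_{j-1},\qquad\lambda_j(\bb)=A_\bb^j(0)\quad\text{for }\bb\in\LL_{\geq0}.
\end{equation}
We set $\mathfrak p_j\coloneqq\lambda_j(\PP_{j-1})$. We shall also need
\[
\mathcal N_j\coloneqq\{\bb\in\PP_j:[\bb,\LL]\subseteq\PP_j\}.
\]
This is the kernel of the action of $\PP_j$ on $\LL/\PP_j$. It is a graded ideal of $\PP_j$, and it contains $\LL_k$ for all $k\geq s$.

\begin{proposition}\label{prop_blocks}
For every $j$ there is a graded $\mathfrak p_j$-invariant subspace $U_j\subseteq T_j$ which extends to an $H_j$-invariant distribution $\mathcal D_j$ on $F_j$. This distribution is either the whole tangent bundle or a contact distribution, and it is preserved by all fields in $\mathcal V_j$. Moreover, one of the following holds.
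\begin{enumerate}[\rm(a)]
\item For every $R>0$ there is $C>0$ such that $\sup_{|y|\leq R}|\nabla v|\leq C\int_{|y|\leq R+1}|v|\,dy$ for all $v\in\mathcal V_j$.
\item The graded Lie algebra $\mathfrak s_j\coloneqq\{P|_{U_j}:P\in\mathfrak p_j,\ \tr P=0\}$ is $\mathfrak{sl}(U_j)$, or it is $\mathfrak{sp}(U_j)$ for some symplectic form. In addition,
\begin{equation}\label{eq_onto}
\mathfrak s_j\subseteq\lambda_j(\mathcal N_j\cap\PP_{j-1})|_{U_j}.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
We begin with an observation. Consider a subspace of $T_j$ preserved by $\mathfrak p_j$, or an endomorphism of $T_j$ commuting with $\mathfrak p_j$. By \eqref{eq_isotropy} it is invariant under the connected group $H_{j-1}$, so it extends to an $H_j$-invariant structure on $F_j$. Every $v\in\mathcal V_j$ preserves this structure. Indeed, by the $H_j$-invariance of $\mathcal V_j$, it is enough to check this at $0$. After subtracting a generator of the action we may assume that $v(0)=0$, and then the Lie derivative at $0$ is given by the linear part of $v$, which lies in $\mathfrak p_j$.

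We take $U_j=T_j$, except when $\widehat{\mathcal S}_j$ falls under case (3) of Theorem~\ref{thm_cartan}.

Suppose that $\mathcal S_j$ is finite-dimensional, so that its elements have ordinary degree at most some $N$. Since $\mathcal S_j$ and $\mathcal V_j$ are $H_j$-invariant, the Taylor series of $v\in\mathcal V_j$ at any point is that of an element of $\mathcal S_j$. Hence $v$ is a polynomial of degree at most $N$, and (a) holds. From now on we may apply Theorem~\ref{thm_cartan}.

In case (4), $\mathfrak p_j$ commutes with a complex structure on $T_j$. By the observation, there is an almost complex structure $J$ on $F_j$ whose Lie derivative along each $v\in\mathcal V_j$ vanishes. In coordinates this reads $[J,\nabla v]+v\cdot\nabla J=0$. No real matrix of rank one commutes with $J$, so this linear system has injective symbol. Interior elliptic estimates give (a).

In cases (1) and (2), the description of $\mathfrak s_j$ is read off from the normal form. In case (3), let $U_j$ be the kernel at $0$ of the formal contact form. It is $\mathfrak p_j$-invariant, and it is graded because $\lambda_j(E)\in\mathfrak p_j$. The elements of $\mathfrak p_j$ act on $U_j$ as $S+t\,\mathrm{Id}$, with $S\in\mathfrak{sp}(U_j)$ and $t\in\rr$ arbitrary, and on $T_j/U_j$ as $2t$. Thus $\mathfrak s_j=\mathfrak{sp}(U_j)$. Let $\alpha$ be a local defining form for $\mathcal D_j$. If $v,w\in\mathcal S_j$ take values in $U_j$ at $0$, then
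\[
d\alpha(v,w)=\alpha([v,w])\qquad\text{at }0,
\]
because the Lie derivatives of $\alpha$ along $v$ and $w$ are multiples of $\alpha$. The same identity holds for the formal contact form. Hence $d\alpha$ is nondegenerate on $U_j$, and $\mathcal D_j$ is a contact distribution by $H_j$-invariance.

It remains to prove \eqref{eq_onto} in cases (1)--(3). If $d_j=1$, then $\mathfrak s_j=\{0\}$. Otherwise $\mathfrak s_j$ is simple. The right-hand side of \eqref{eq_onto} is an ideal of $\mathfrak p_j|_{U_j}$, so it suffices to find in it one nonzero element of $\mathfrak s_j$. Let $\widehat{\mathcal I}$ be the completion of the image of $\mathcal N_j$ in $\mathcal S_j$. It is an ideal of $\widehat{\mathcal S}_j$. It contains all the elements of $\widehat{\mathcal S}_j$ that vanish to order $N=2s$, since their homogeneous terms have degree at least $s$. In the coordinates of Theorem~\ref{thm_cartan}, it therefore contains
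\[
x_1^N\partial_2\quad\text{in cases (1) and (2)},\qquad x_1^N\partial_2+\frac{x_1^{N+1}}{N+1}\partial_{d_j}\quad\text{in case (3)}.
\]
Taking $N-1$ brackets with $\partial_1\in\widehat{\mathcal S}_j$, we find an element of $\widehat{\mathcal I}$ whose $1$-jet is $x_1\partial_2$. The same $1$-jet is induced by an element of $\mathcal N_j\cap\PP_{j-1}$, and it restricts to a nonzero element of $\mathfrak s_j$.
\end{proof}

Finally, we relate $A_\bb^j$ to the derivatives of $\bb_j$. Let $\Theta_j(y)\colon\rr^{d_j}\to T_j$ be obtained by left translating the $y_j$-directions to $0$ and reducing modulo $\h_{j-1}$. This map is the inverse of the differential at $0$ of the action of $\gamma_j(y_j)\cdots\gamma_1(y_1)$ on $F_j$, so it sends $\mathcal D_j(y_j)$ onto $U_j$. Let $Y$ be a smooth vector field on $F_j$. Regarding it as a field on $\G$ and expanding it in the left-invariant frame, we get, for smooth contact fields $\bb$,
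\begin{equation}\label{eq_dictionary}
[Y,\bb_j]=\Theta_j^{-1}A_\bb^j\Theta_jY+O(\bb),\qquad \divv_j\bb_j=\tr A_\bb^j+O(\bb).
\end{equation}
Here $O(\bb)$ stands for a linear expression in $\bb(y)$ with smooth coefficients.

\section{Automatic regularity of the diagonal blocks}\label{sec_automatic}
In this section we fix an exponent $r\in[1,\infty]$. We first separate the divergences of the blocks.

\begin{lemma}\label{lem_partialdiv}
For every compact set $K\subseteq\G$ there are a compact set $K'$ and $C>0$ such that, for all $j$ and all smooth contact fields $\bb$,
\[
\|\divv_j\bb_j\|_{L^r(K)}\leq C\big(\|\bb\|_{L^r(K')}+\|\divv\bb\|_{L^r(K')}\big).
\]
\end{lemma}
\begin{proof}
Let $\chi(y_1,\dots,y_{j-1})$ be a test function with integral $1$. Integrating $\divv\bb=\sum_i\divv_i\bb_i$ against $\chi$ and using Lemma~\ref{lem_triangular}, we find
\[
\sum_{i\geq j}\divv_i\bb_i=\int\Big(\chi\divv\bb+\sum_{i<j}\bb_i\chi\Big)\,dy_1\cdots dy_{j-1}.
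\]
It remains to subtract two consecutive identities of this form.
\end{proof}

Let $\mathfrak a$ be an ideal of $\der$, and let $\Pi_{\mathfrak a}\colon\der\to\der/\mathfrak a$ be the projection. We say that a linear differential expression $P\bb$ is \emph{controlled} if, for every compact set $K$, there are a compact set $K'$ and $C>0$ such that
\begin{equation}\label{eq_controlled}
\|P\bb\|_{L^r(K)}\leq C\big(\|\bb\|_{L^r(K')}+\|\divv\bb\|_{L^r(K')}+\|\Pi_{\mathfrak a}\Dh\bb\|_{L^r(K')}\big)
\end{equation}
for all smooth contact fields $\bb$ on $\G$. The last term is absent when $\mathfrak a=\der$.

\begin{theorem}\label{thm_apriori}
Assume that $\mathfrak a$ does not contain $\mathfrak{sl}(W,W')$ for any flexible pair $(W,W')$. Then $[Y,\bb_j]$ is controlled for every $j$ and every smooth section $Y$ of $\mathcal D_j$.
\end{theorem}
\begin{proof}
The linear functionals $\ell$ on $\End(\g)$ for which $\ell(A_\bb)$ is controlled form a vector space. Let $\mathfrak K\subseteq\End(\g)$ be their common kernel. Then
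\begin{equation}\label{eq_duality}
\ell(A_\bb)\text{ is controlled}\quad\Longleftrightarrow\quad\ell|_{\mathfrak K}=0.
\end{equation}
By Lemma~\ref{lem_tanaka}, $\mathfrak K\subseteq\mathfrak a\oplus\bigoplus_{k\geq1}\mathfrak A_k$. In particular, the elements of $\mathfrak K$ induce endomorphisms of $U_j$, which form a space $\mathfrak K^j\subseteq\End(U_j)$. By \eqref{eq_dictionary} and \eqref{eq_duality}, it suffices to prove that $\mathfrak K^j=\{0\}$ for all $j$.

\medskip
\emph{Step 1: invariance under derivations.} Let $D\in\der$ and $\phi=e^{tD}$. Since $\mathfrak a$ is an ideal, $\phi\mathfrak a\phi^{-1}=\mathfrak a$. Applying \eqref{eq_controlled} to $\phi_*\bb$ and using \eqref{eq_covariance}, we see that $\ell(\phi A_\bb\phi^{-1})$ is controlled whenever $\ell(A_\bb)$ is. Hence $[\der,\mathfrak K]\subseteq\mathfrak K$. As $\der$ contains the generator of dilations, $\mathfrak K=\bigoplus_{k\geq0}\mathfrak K_k$ is graded. Moreover, $\mathfrak K_0$ is an ideal of $\der$ contained in $\mathfrak a$.

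\medskip
\emph{Step 2: invariance under $\h_{j-1}$.} Let $h\in H_{j-1}$ and $\mathbf e=\bb-(R_h)_*\bb$. The map $R_h$ does not change the coordinates $y_j,\dots,y_m$. By Lemma~\ref{lem_triangular}, $\mathbf e$ is therefore tangent to the cosets of $H_{j-1}$, that is,
\[
e(ph)=b(ph)-\Ad_h^{-1}b(p)\in\h_{j-1}.
\]
Thus $A_{\mathbf e}X=[X,e]$ modulo $\h_{j-1}$, and \eqref{eq_covariance} yields the identity
\[
\Ad_h^{-1}A_\bb^j(p)\Ad_h=A_\bb^j(ph)+\ad_{e(ph)}\qquad\text{on }U_j.
\]
Its last term contains no derivative of $\bb$. Let $\ell$ be a functional on $\End(U_j)$ which vanishes on $\mathfrak K^j$. Then $\ell(A_\bb^j|_{U_j})$ is controlled, and by the identity so is $\ell(\Ad_h^{-1}A_\bb^j\Ad_h|_{U_j})$. By \eqref{eq_duality}, $\ell$ vanishes on $\Ad_h^{-1}\mathfrak K^j\Ad_h$. Differentiating in $h$, we conclude that $\ad_Y$ normalizes $\mathfrak K^j$ for every $Y\in\h_{j-1}$.

In view of \eqref{eq_isotropy}, Steps 1 and 2 show that $\mathfrak K^j$ is normalized by all elements of $\mathfrak p_j|_{U_j}$ of degree at most $0$.

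\medskip
\emph{Step 3: the first uncontrolled block.} Suppose, by contradiction, that $\mathfrak K^j\neq\{0\}$, and take the least such $j$. In case (a) of Proposition~\ref{prop_blocks}, $\nabla_j\bb_j$ would be controlled by Lemma~\ref{lem_triangular}, and so would $A_\bb^j$ by \eqref{eq_dictionary}. Hence we are in case (b). By Lemma~\ref{lem_partialdiv} and \eqref{eq_dictionary}, $\tr A_\bb^j$ is controlled. Therefore $\mathfrak K^j\subseteq\mathfrak s\coloneqq\mathfrak s_j$. In particular $\mathfrak s$ is nonzero, hence simple.

We know that $\mathfrak K^j\subseteq\mathfrak s_{\geq0}$ and $[\mathfrak s_{\leq0},\mathfrak K^j]\subseteq\mathfrak K^j$, where subscripts now denote degrees. By the Poincar\'e--Birkhoff--Witt theorem, the ideal generated by $\mathfrak K^j$ is spanned by $\mathfrak K^j$ and by its iterated brackets with $\mathfrak s_{>0}$. This ideal is thus contained in $\mathfrak s_{\geq0}$, and simplicity gives $\mathfrak s=\mathfrak s_{\geq0}$. Now $\mathfrak s_{>0}$ is a nilpotent ideal, so it vanishes. Hence all of $\mathfrak s$ has degree $0$, the space $\mathfrak K^j$ is a nonzero ideal of $\mathfrak s$, and $\mathfrak K_0$ maps onto $\mathfrak s$.

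\medskip
\emph{Step 4: construction of a flexible pair.} Consider the ideal $\mathfrak n=\{D\in\der:D\g\subseteq\h_j\}$ of $\der$. If $\vv_D\in\mathcal N_j$, then $D\in\mathfrak n$, because $[Y^r,\vv_D]=(DY)^r$. Taking the part of degree $0$ in \eqref{eq_onto}, we see that the image of $\mathfrak n$ in $\End(U_j)$ contains $\mathfrak s$. Since $[\mathfrak K_0,\mathfrak n]\subseteq\mathfrak K_0\cap\mathfrak n$ and $[\mathfrak s,\mathfrak s]=\mathfrak s$, the Lie algebra $\mathfrak K_0\cap\mathfrak n$ maps onto $\mathfrak s$.

Both $\mathfrak{sl}(U_j)$ and $\mathfrak{sp}(U_j)$ contain a copy of $\mathfrak{sl}_2(\rr)$ which acts on $U_j$ as the sum of the standard two-dimensional representation and a trivial one. By Levi's theorem, it lifts to a subalgebra $\mathfrak m\cong\mathfrak{sl}_2(\rr)$ of $\mathfrak K_0\cap\mathfrak n$. The algebra $\mathfrak m$ acts trivially
\begin{itemize}
\item on $\g/\h_j$, since $\mathfrak m\subseteq\mathfrak n$;
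\item on $U_i$ for $i<j$, since $\mathfrak K^i=\{0\}$;
\item on $T_i/U_i$ for $i\leq j$, since these spaces have dimension at most one.
\end{itemize}
So the $\mathfrak m$-module $\g$ has exactly one nontrivial composition factor, and this factor is the standard representation. A nonzero derivation cannot vanish on $V_1$. By complete reducibility, we get $V_1=W\oplus W'$, where $W$ is the standard representation and $\mathfrak m$ annihilates $\g'=W'\oplus V_2\oplus\dots\oplus V_s$. For $Y\in\g'$, the map $\ad_Y\colon W\to\g'$ is $\mathfrak m$-equivariant, hence zero. Thus $(W,W')$ is a flexible pair, and $\mathfrak{sl}(W,W')=\mathfrak m\subseteq\mathfrak K_0\subseteq\mathfrak a$. This contradicts the assumption.
\end{proof}

\section{Commutators in Euclidean spaces and Heisenberg groups}\label{sec_commutator}
In this section only, $\G$ is $\rr^n$ or a Heisenberg group $\hh^k$, and $\{X_a\}$ is a basis of $V_1$. We need a commutator estimate with parameters. In the Sobolev case it is a variant of those in \cite{DL,LL,ASVV}. In the $BV$ case we optimize the mollifier, as Bouchut \cite{B} and Ambrosio \cite{A} did.

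Let $\rho\in C_c^\infty(\G)$ have integral $1$, and let $\kappa\in L^1(\G\times\G;\End(V_1)^*)$ have compact support. We call $(\rho,\kappa)$ an \emph{admissible pair} if, for some large ball $B$,
\begin{equation}\label{eq_admissible}
(\vv\rho)(w)=\int_\G\kappa(w,q)[\Dh\vv(q)]\,dq
\end{equation}
for all $w$ and all smooth contact fields $\vv$ on $B$ with $\vv(0)=0$.

\begin{lemma}\label{lem_kernel}
Every $\rho$ as above belongs to an admissible pair. Moreover, every test function with zero integral has the form $\sum_aX_a\zeta_a$, with $\zeta_a\in C_c^\infty(\G)$.
\end{lemma}
\begin{proof}
Each element of $\g$ is a linear combination of products of the $X_a$. Integrating by parts, we find linear differential operators $P_a$ such that $\int\mathbf zf=\sum_a\int(P_a\mathbf z)X_af$ for all smooth $f$ and all compactly supported smooth fields $\mathbf z$. Thus $\divv\mathbf z=\sum_aX_aP_a\mathbf z$, which gives the second assertion. Moreover, for $Y\in\g$,
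\begin{align*}
\frac{d}{dt}\int f(\delta_t(q))\eta(q)\,dq&=\sum_a\int P_a(\eta E)(q)\,(X_af)(\delta_t(q))\,dq,\\
\frac{d}{dt}\int f(\exp(tY)q)\eta(q)\,dq&=\sum_a\int P_a(\eta Y^r)(q)\,(X_af)(\exp(tY)q)\,dq.
\end{align*}
Let $w=\exp Y$. Integrate over $t\in(0,1)$, using the first identity for both $f$ and $f\circ L_w$. We obtain $f(w)-f(0)=\sum_a\int K_a(w,q)X_af(q)\,dq$, where
\[
K_a(w,q)=k_a(q)-k_a(w^{-1}q)+\int_0^1P_a(\eta Y^r)(\exp(-tY)q)\,dt
\]
and $k_a=\int_0^1t^{-Q}P_a(\eta E)\circ\delta_{1/t}\,dt$ is integrable with compact support. Apply this to $f(q)=\Ad_qv(q)$, for which $X_af(q)=\Ad_q\Dh\vv(q)X_a$. Then
\[
v(w)=\sum_a\int K_a(w,q)\Ad_{w^{-1}q}\Dh\vv(q)X_a\,dq,
\]
and \eqref{eq_admissible} follows by pairing with $d\rho$ at $w$.
\end{proof}

Let $\Omega=I\times\Omega'\times O$, where $I$ is a time interval, $\Omega'$ is an open set of Euclidean parameters, and $O\subseteq\G$ is open, all of them bounded. For $x=(\tau,x',p)$ we write $xq=(\tau,x',pq)$. If $\zeta\in L^1(\G)$ has compact support, set
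\[
(\zeta\se f)(x)\coloneqq\int_\G\zeta(q)f(x\delta_\eps(q))\,dq.
\]
This is defined on any given compact subset of $\Omega$ for small $\eps$. By duality it extends to measures, and to distributions if $\zeta$ is smooth. For a family of measures $\nu_\eps$ and $\varphi\in C_c(\Omega)$, we put
\[
[\nu_\eps]_\varphi\coloneqq\limsup_{\eps\searrow0}\int|\varphi|\,d|\nu_\eps|,
\]
and we write $\nu_\eps\approx0$ if this quantity vanishes for all $\varphi$.

\begin{proposition}\label{prop_commutator}
Let $\bb$ be a vector field on $\Omega$, tangent to $O$ and satisfying \eqref{eq_contact}. Assume that $u\in L^\infty(I;L^\theta)$ and $\bb,\divv\bb\in L^1(I;L^{\theta'})$. Assume also that $\Dh\bb\in L^1(I;L^{\theta'})$, or that $\theta=\infty$ and $\Dh\bb$ is a finite measure on $\Omega$. Set
\[
\mathscr C^\rho_\eps\coloneqq\rho\se(\bb u)-\bb(\rho\se u).
\]
Let $\sigma$ be a distribution such that $|\langle\sigma,\varphi\rangle|\leq C[\mathscr C^\rho_\eps]_\varphi$ for all $\varphi\in C_c^\infty(\Omega)$ and all $\rho\in C_c^\infty(\G)$ with integral $1$, where $C$ is a fixed constant. Then $\sigma=0$.
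\end{proposition}
\begin{proof}
Write $\Dh\bb=D^{\mathrm{ac}}+M\mu$, where $D^{\mathrm{ac}}$ is a function, $\mu\geq0$ is singular and $|M|=1$. By Lemma~\ref{lem_tanaka}, $D^{\mathrm{ac}}$ and $M$ are $\der$-valued, $\Tr D^{\mathrm{ac}}=\divv\bb$, and $\Tr M=0$ $\mu$-a.e. Fix an admissible pair $(\rho,\kappa)$, and set $\kappa^w=\kappa(w,\cdot)$.

\medskip
\emph{Step 1: the absolutely continuous part.} With the notation \eqref{eq_bp}, let $\vv^{x,\eps}=(\delta_{1/\eps})_*\bb(\tau,x',\cdot)^{(p)}$. From \eqref{eq_bu} and a change of variables,
\[
\mathscr C^\rho_\eps(x)=-\int_\G u(x\delta_\eps(w))\big[(\vv^{x,\eps}\rho)(w)+\rho(w)\divv\bb(x\delta_\eps(w))\big]\,dw.
\]
If $\bb$ is smooth, then $\vv^{x,\eps}(0)=0$ and $\Dh\vv^{x,\eps}(q)=\Dh\bb(x\delta_\eps(q))$. Hence \eqref{eq_admissible} gives
\[
(\vv^{x,\eps}\rho)(w)=(\kappa^w\se\Dh\bb)(x).
\]
For fixed $w$ and $\eps$, this identity extends to our $\bb$ in the sense of distributions in $x$, by \eqref{eq_leftmoll} and by mollification in $(\tau,x')$. In particular, $\kappa^w\se(M\mu)$ is a function.

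Taking $\vv=\vv_D$ in \eqref{eq_admissible}, we have
\begin{equation}\label{eq_mean}
\int_\G\kappa^w(q)[D]\,dq=(\vv_D\rho)(w)\qquad\text{for all }D\in\der.
\end{equation}
Therefore the part of $\mathscr C^\rho_\eps$ which does not involve $\mu$ converges in $L^1_{\mathrm{loc}}$ to
\[
-u(x)\int_\G\divv\big(\rho\,\vv_{D^{\mathrm{ac}}(x)}\big)\,dw=0.
\]
Here we use the continuity of translations for a.e.\ fixed $(\tau,w)$, and then dominated convergence. If one of $\theta,\theta'$ is infinite, the corresponding factor converges boundedly in measure, which is enough. This concludes the proof if $\mu=0$. Otherwise $u$ is bounded, and Fatou's lemma gives
\begin{equation}\label{eq_singular}
[\mathscr C^\rho_\eps]_\varphi\leq\|u\|_\infty\int_\G[\kappa^w\se(M\mu)]_\varphi\,dw.
\end{equation}

\medskip
\emph{Step 2: two elementary facts.} For finitely many kernels $\zeta_i$ and bounded Borel functions $f_i$, Fubini's theorem gives
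\begin{equation}\label{eq_young}
\Big[\sum_i\zeta_i\se(f_i\mu)\Big]_\varphi\leq\int|\varphi(x)|\,\Big\|\sum_if_i(x)\zeta_i\Big\|_{L^1(\G)}\,d\mu(x).
\end{equation}
Moreover, for every bounded Borel function $g$,
\begin{equation}\label{eq_multiply}
\sum_i\zeta_i\se(f_i\mu)\approx0\quad\Longrightarrow\quad\sum_i\zeta_i\se(gf_i\mu)\approx0.
\end{equation}
Indeed, if $g$ is continuous, then $\zeta_i\se(gf_i\mu)-g\,\zeta_i\se(f_i\mu)\approx0$. The general case follows from \eqref{eq_young} by density in $L^1(\mu)$.

\medskip
\emph{Step 3: the part of higher rank.} Let $S$ be the set where $M\in\End(V_1)$ has rank at least two. We claim that
\begin{equation}\label{eq_flat}
\zeta\se(g\mu)\approx0\qquad\text{if }\int_\G\zeta=0\text{ and $g$ is bounded and vanishes outside $S$.}
\end{equation}
This claim takes the place of a rank-one theorem (cf.\ \cite{DMV}). We start from the identity
\[
X_a\big((\Dh\bb)X_{a'}\big)-X_{a'}\big((\Dh\bb)X_a\big)=[X_a,X_{a'}]\,b^1.
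\]
In $\rr^n$ the right-hand side vanishes. In $\hh^k$, for $Z\in V_2$, Lemma~\ref{lem_tanaka} gives $Zb^2=\frac{\divv\bb}{k+1}Z$, and \eqref{eq_contact} gives $[X,Zb^1]=-XZb^2$ for all $X\in V_1$. The bracket on $V_1$ is nondegenerate, so $Zb^1$ is a combination of the horizontal derivatives of $\divv\bb$ with constant coefficients.

Let $\chi\in C_c^\infty(\G)$. For $X\in V_1$ we have $\eps\,\chi\se(X\nu)=-(X\chi)\se\nu$, and $(X\chi)\se f\approx0$ for $f\in L^1$. Applying $\eps\,\chi\se$ to the above identity, we obtain
\begin{equation}\label{eq_curl}
(X_a\chi)\se\big((MX_{a'})\mu\big)-(X_{a'}\chi)\se\big((MX_a)\mu\big)\approx0\qquad\text{for all }a,a'.
\end{equation}
For $x\in S$, the linear map $\xi\mapsto(\xi_aM(x)X_{a'}-\xi_{a'}M(x)X_a)_{a,a'}$ is injective. Let $\Lambda(x)$ be a Borel left inverse, and suppose first that $g\Lambda$ is bounded. Use \eqref{eq_multiply} to insert the entries of $g\Lambda$ into the components of \eqref{eq_curl}, and add up. The result is $(X_a\chi)\se(g\mu)\approx0$ for every $a$. By \eqref{eq_young} and truncation, the boundedness of $g\Lambda$ can be dropped. By Lemma~\ref{lem_kernel}, \eqref{eq_flat} holds for smooth $\zeta$, and by \eqref{eq_young} it holds for all $\zeta$.

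\medskip
\emph{Step 4: choice of the mollifier.} By \eqref{eq_flat}, on $S$ we may replace $\kappa^w$ with $\eta\int\kappa^w\,dq$ in \eqref{eq_singular}. Then \eqref{eq_mean} and \eqref{eq_young} show that $\sigma=f\mu$ for some function $f$, and that
\begin{equation}\label{eq_density}
|f|\leq C\|u\|_\infty\cdot
\begin{cases}
\|\vv_M\rho\|_{L^1(\G)}&\mu\text{-a.e.\ on }S,\\
\|\kappa[M]\|_{L^1(\G\times\G)}&\mu\text{-a.e.\ outside }S.
\end{cases}
\end{equation}
Both bounds are continuous in $M$, so their infima over all admissible pairs can be computed along a countable family. It remains to show that, for each fixed $M$ with $\Tr M=0$, the relevant infimum is zero.

For the first bound we use Alberti's averaging argument (see \cite{AC}). The function $\rho=\frac1T\int_0^T\eta\circ e^{tM}\,dt$ has integral $1$, and $\vv_M\rho=\frac1T(\eta\circ e^{TM}-\eta)$ has $L^1$ norm at most $2/T$.

For the second bound, $M$ has rank one. It is then a nilpotent element of $\ker\Tr$, which is $\mathfrak{sl}(V_1)$ or $\mathfrak{sp}(V_1)$. By the Jacobson--Morozov theorem, there is $D\in\ker\Tr$ with $[D,M]=2M$. The automorphism $\phi=e^{-tD}$ preserves volume. By \eqref{eq_covariance}, if $(\rho,\kappa)$ is admissible, then so is $(\rho\circ\phi,\kappa')$, where
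\[
\kappa'(w,q)[\,\cdot\,]=\kappa(\phi(w),\phi(q))[\phi\cdot\phi^{-1}].
\]
Since $\|\kappa'[M]\|_{L^1}=e^{-2t}\|\kappa[M]\|_{L^1}$, we conclude by letting $t\to\infty$.
\end{proof}

\section{Well-posedness for transport and flow equations}\label{sec_wp}
We return to an arbitrary Carnot group $\G$.

\subsection{Distributional solutions and the main theorem}
From now on, $\bb(\tau,\cdot)$ is a contact field for a.e.\ $\tau$, and
\begin{equation}\label{eq_standing}
\bb,\ \divv\bb,\ c\in L^1\big(0,\bar\tau;L^{\theta'}_{\mathrm{loc}}(\G)\big),\qquad u_0\in L^\theta_{\mathrm{loc}}(\G).
\end{equation}
Given $u\in L^\infty(0,\bar\tau;L^\theta_{\mathrm{loc}}(\G))$, we set $\bb=0$, $c=0$ and $u=u_0$ for $\tau<0$. Then $u$ is a \emph{distributional solution} to \eqref{eq_transport} if $\partial_\tau u-\bb u+cu=0$ in $(-\infty,\bar\tau)\times\G$. It is a \emph{renormalized solution} if
\[
\partial_\tau\beta(u)-\bb\beta(u)+cu\beta'(u)=0\qquad\text{in }(-\infty,\bar\tau)\times\G
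\]
for every $\beta\in C^1(\rr)$ with bounded derivative. The extension to negative times encodes the initial condition, as in \cite[Proposition 6.2]{SVV}. We say that $\bb$ has the \emph{renormalization property} if, for all $c$ and $u_0$ as in \eqref{eq_standing}, every distributional solution is renormalized.

For $\theta<\infty$, let $\mathcal E_\theta=L^1(0,\bar\tau;L^{\theta'}_{\mathrm{loc}}(\G))$. Let $\mathcal E_\infty$ be the space of Radon measures on $(0,\bar\tau)\times\G$ which are finite on $(0,\bar\tau)\times K$ for every compact set $K$.

\begin{theorem}\label{thm_main}
Let $\theta\in[1,\infty]$, and let $\mathfrak a$ be an ideal of $\der$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\mathfrak a$ does not contain $\mathfrak{sl}(W,W')$ for any flexible pair $(W,W')$.
\item Every contact velocity which satisfies \eqref{eq_standing} and $\Pi_{\mathfrak a}\Dh\bb\in\mathcal E_\theta$ has the renormalization property.
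\end{enumerate}
\end{theorem}

In view of \eqref{eq_div}, the case $\mathfrak a=\{0\}$ already contains \cite[Theorem 6.3]{SVV}. Larger ideals give the statements announced in the introduction.

\begin{corollary}\label{cor_main}
Let $\bb$ be a contact velocity satisfying \eqref{eq_standing} and
\begin{equation}\label{eq_hypothesis}
X(\pi_Wb)\in\mathcal E_\theta\qquad\text{for every flexible pair $(W,W')$ and every $X\in W$.}
\end{equation}
Then $\bb$ has the renormalization property. Moreover, all contact velocities satisfying \eqref{eq_standing} have the renormalization property if and only if $\G$ has no flexible plane.
\end{corollary}
\begin{proof}
Let $\mathfrak a$ be the space of all $D\in\der$ such that $\pi_WD|_W=0$ for every flexible pair. Automorphisms of degree $0$ permute the flexible pairs, so $\mathfrak a$ is an ideal. It satisfies condition (i) of Theorem~\ref{thm_main}, and \eqref{eq_hypothesis} says that $\Pi_{\mathfrak a}\Dh\bb\in\mathcal E_\theta$. For the second assertion, take $\mathfrak a=\der$.
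\end{proof}

\subsection{Regularization}
\begin{proof}[Proof of Theorem~\ref{thm_main}, {\rm(i)}$\Rightarrow${\rm(ii)}]
We apply Sections~\ref{sec_triangular} and~\ref{sec_automatic} to the fields $\bb^\eps(\tau,\cdot)$ from \eqref{eq_leftmoll}, and we let $\eps\searrow0$. First, $\bb_j$ depends only on $(\tau,y_j,z_j)$, and it preserves $\mathcal D_j$ in the sense of distributions. Next, for every smooth section $Y$ of $\mathcal D_j$,
\begin{equation}\label{eq_blockreg}
\divv_j\bb_j\in L^1\big(0,\bar\tau;L^{\theta'}_{\mathrm{loc}}(\G)\big),\qquad[Y,\bb_j]\in\mathcal E_\theta.
\end{equation}
Indeed, Lemma~\ref{lem_partialdiv} with $r=1$, applied to $\bb^\eps-\bb^{\eps'}$, shows that $\divv_j\bb_j^\eps$ converges in $L^1_{\mathrm{loc}}$. The same lemma with $r=\theta'$ bounds the limit. If $\theta<\infty$, Theorem~\ref{thm_apriori} gives the second assertion in the same way. If $\theta=\infty$, it shows that $[Y,\bb_j^\eps]$ is bounded in $L^1((0,\bar\tau)\times K)$ for every compact set $K$, so the limit is a measure. These arguments apply equally to the extension of $\bb$ to negative times.

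The conclusion is local, and it does not depend on the coordinates. By Darboux's theorem, each point of $(F_j,\mathcal D_j)$ has a neighborhood $O_j$ isomorphic to an open subset of a Euclidean space or of a Heisenberg group, with its horizontal distribution. We work in the product of a time interval with $O_1\times\dots\times O_m$. These changes of coordinates preserve the triangular structure, and they modify $\divv_j\bb_j$ only by a term $O(\bb)$. By \eqref{eq_blockreg}, each $\bb_j$ locally satisfies the assumptions of Proposition~\ref{prop_commutator}, with the variables $y_i$, $i\neq j$, as parameters.

Set $\mathscr T_j=\partial_\tau-\sum_{i\geq j}\bb_i$. We prove the following statement by descending induction on $j$. On any open set, if $u$ is locally in $L^\infty_\tau L^\theta_y$, then
\begin{equation}\label{eq_induction}
\mathscr T_ju=f\in L^1_{\mathrm{loc}}\quad\Longrightarrow\quad\mathscr T_j\beta(u)=\beta'(u)f.
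\end{equation}
For $j=m+1$, this is the chain rule in the variable $\tau$. Assume that it holds for $j+1$. Let $u_\eps=\rho\se u$ be the mollification of $u$ in the variable $y_j$ alone, and let $\mathscr C^\rho_\eps$ be its commutator with $\bb_j$. The coefficients of $\mathscr T_{j+1}$ do not depend on $y_j$, so
\[
\mathscr T_{j+1}u_\eps=\rho\se f+\rho\se(\bb_ju)\in L^1_{\mathrm{loc}}.
\]
We apply the inductive assumption to $u_\eps$, and the classical chain rule to $\bb_j\beta(u_\eps)$. This gives
\[
\mathscr T_j\beta(u_\eps)=\beta'(u_\eps)\big(\rho\se f+\mathscr C^\rho_\eps\big).
\]
As $\eps\searrow0$, the left-hand side tends to $\mathscr T_j\beta(u)$ in the sense of distributions, while $\beta'(u_\eps)\,\rho\se f\to\beta'(u)f$ in $L^1_{\mathrm{loc}}$. Thus $\sigma=\mathscr T_j\beta(u)-\beta'(u)f$ satisfies
\[
|\langle\sigma,\varphi\rangle|\leq\|\beta'\|_\infty[\mathscr C^\rho_\eps]_\varphi\qquad\text{for all $\varphi$ and $\rho$.}
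\]
By Proposition~\ref{prop_commutator}, $\sigma=0$. The case $j=1$, $f=-cu$ of \eqref{eq_induction} is the renormalization property.
\end{proof}

\subsection{Well-posedness results}
Let $\langle p\rangle=\big(1+\sum_i|x^i|^{2s!/i}\big)^{1/(2s!)}$. This smooth function is comparable to $1+d(p,0)$, where $d$ is the Carnot--Carath\'eodory distance. We use the growth condition
\begin{equation}\label{eq_growth}
\sum_{i=1}^s\frac{|b^i|}{\langle p\rangle^i}\in L^1\big(0,\bar\tau;L^1(\G)\big)+L^1\big(0,\bar\tau;L^\infty(\G)\big).
\end{equation}
It is implied by the one in \cite{SVV}, where every layer is divided by $1+d(p,0)$. The function $\omega=\log\langle p\rangle$ satisfies $|X\omega|\leq C|X|\langle p\rangle^{-i}$ for $X\in V_i$. Hence \eqref{eq_growth} gives
\begin{equation}\label{eq_weight}
|\bb\omega|\leq g_1(\tau,p)+g_2(\tau),\qquad 0\leq g_1\in L^1((0,\bar\tau)\times\G),\quad0\leq g_2\in L^1(0,\bar\tau).
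\end{equation}

\begin{lemma}\label{lem_uniqueness}
Assume \eqref{eq_standing}, \eqref{eq_growth} and $c,\divv\bb\in L^1(0,\bar\tau;L^\infty(\G))$. Then every renormalized solution with $u_0=0$ vanishes.
\end{lemma}
\begin{proof}
Take $\beta(t)=t^2/(1+t^2)$, so that $|t\beta'(t)|\leq2\beta(t)$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Set $\varphi_R=\chi\big(\omega+\int_0^\tau g_2-R\big)$. By \eqref{eq_weight}, $\partial_\tau\varphi_R-\bb\varphi_R\leq|\chi'|g_1$. Therefore
\[
\frac{d}{d\tau}\int_\G\beta(u)\varphi_R\leq\big(\|\divv\bb\|_\infty+2\|c\|_\infty\big)\int_\G\beta(u)\varphi_R+\|\chi'\|_\infty\int_{\{\omega\geq R-\|g_2\|_1\}}g_1.
\]
We conclude by applying Gronwall's lemma and letting $R\to\infty$.
\end{proof}

A \emph{regular Lagrangian flow} is a map $\Phi$ such that $\Phi(\cdot,p)$ is an absolutely continuous solution to \eqref{eq_flow} for a.e.\ $p$, and such that the push-forwards of the Lebesgue measure by $\Phi(\tau,\cdot)$ have uniformly bounded densities.

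\begin{theorem}\label{thm_wp}
Let $\bb$ be a contact velocity satisfying \eqref{eq_standing} and \eqref{eq_growth}, and let $c,\divv\bb\in L^1(0,\bar\tau;L^\infty(\G))$. If $\G$ has flexible planes, assume also \eqref{eq_hypothesis}. Then the following hold.
\begin{enumerate}[\rm(i)]
\item For every $u_0\in L^\theta(\G)$, problem \eqref{eq_transport} has a distributional solution in $L^\infty(0,\bar\tau;L^\theta(\G))$, which is unique in $L^\infty(0,\bar\tau;L^\theta_{\mathrm{loc}}(\G))$.
\item $\bb$ has a regular Lagrangian flow, which is unique up to a negligible set of initial points.
\end{enumerate}
\end{theorem}
\begin{proof}
Existence in (i) requires no regularity of $\bb$: see \cite[Proposition II.1]{DL} and \cite[Proposition 6.1]{SVV}. Uniqueness follows from Corollary~\ref{cor_main} and Lemma~\ref{lem_uniqueness}, by linearity.

For (ii), it suffices to treat $\bar\tau<\infty$, since the compression constant below is uniform. The assumptions for any $\theta$ imply those for $\theta=\infty$. Applying (i) to $-\bb$ with $c=\divv\bb$, we see that bounded solutions to the continuity equation $\partial_\tau u+\divv(u\bb)=0$ are determined by their initial data, on every time interval. We now use a theorem of Ambrosio, Colombo and Figalli \cite[Section 5]{ACF}. A field in $L^1(0,\bar\tau;L^1_{\mathrm{loc}})$ with this uniqueness property and with divergence in $L^1(0,\bar\tau;L^\infty)$ has a unique \emph{maximal regular flow} $\Phi$. Its trajectories are defined on intervals $[0,T(p))$, they are unbounded for a.e.\ $p$ with $T(p)<\bar\tau$, and
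\[
\int_{\{T>\tau\}}f(\Phi(\tau,p))\,dp\leq e^{\|\divv\bb\|_{L^1L^\infty}}\int_\G f\,dp\qquad\text{for all Borel }f\geq0.
\]
In particular, $\int_0^{T(p)}g_1(\tau,\Phi(\tau,p))\,d\tau<\infty$ for a.e.\ $p$. By \eqref{eq_weight}, almost every trajectory is bounded, so $T=\bar\tau$ a.e. The same inequality, applied to $|\bb|$ on compact sets, gives absolute continuity up to time $\bar\tau$. Thus $\Phi$ is a regular Lagrangian flow. Every regular Lagrangian flow is a maximal regular flow, so uniqueness follows as well.
\end{proof}

\subsection{Sharpness}
Depauw \cite{Dep} constructed a bounded divergence-free field $a(\tau,\cdot)$ on $\rr^2$ for which the transport equation has a nonzero bounded solution $\bar u$ with zero initial datum. We lift this example along a flexible plane.

\begin{proposition}\label{prop_sharp}
Let $(W,W')$ be a flexible pair. There is a locally bounded, divergence-free contact velocity $\bb$, satisfying \eqref{eq_growth} and \eqref{eq_standing} for every $\theta$, with the following properties. The distribution $\Dh\bb$ takes values in $\mathfrak{sl}(W,W')$, and problem \eqref{eq_transport} with $c=0$ and $u_0=0$ has a nonzero bounded solution.
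\end{proposition}
\begin{proof}
After rescaling time, changing sign, and setting $a=0$ for large times if $\bar\tau=\infty$, we may assume that $\partial_\tau\bar u-a\cdot\nabla\bar u=0$ in $(0,\bar\tau)\times\rr^2$. Write $a=(\partial_2\psi,-\partial_1\psi)$, where $\psi(\tau,\cdot)$ is uniformly Lipschitz and $\psi(\tau,0)=0$. Let $X_1,X_2$ be a basis of $W$, and let $Z=[X_1,X_2]$, which is central and may be zero. In exponential coordinates, $\pi_W\colon\G\to W\cong\rr^2$ is a homomorphism. Composing $\psi$ and $\bar u$ with it, define
\[
\bb=(\partial_2\psi)X_1-(\partial_1\psi)X_2+\psi Z,\qquad u=\bar u\circ\pi_W.
\]
For $X\in W'$ we have $A_\bb X=0$. For $i=1,2$, the non-horizontal part of $A_\bb X_i$ is $(\partial_i\psi)Z+[X_i,b^1]=0$. So $\bb$ is contact, and $\Dh\bb=\nabla a\circ\pi_W$ takes values in $\mathfrak{sl}(W,W')$. In particular, $\divv\bb=0$ by \eqref{eq_div}. Since $|b^1|\leq C$ and $|b^2|\leq C\langle p\rangle$, conditions \eqref{eq_standing} and \eqref{eq_growth} hold. Finally, $Z(\psi u)=0$, whence $\divv(u\bb)=\divv(\bar ua)\circ\pi_W$. Thus $u$ is a nonzero bounded solution with zero initial datum.
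\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}, {\rm(ii)}$\Rightarrow${\rm(i)}]
Suppose that $\mathfrak{sl}(W,W')\subseteq\mathfrak a$. The velocity of Proposition~\ref{prop_sharp} then satisfies $\Pi_{\mathfrak a}\Dh\bb=0$. By Lemma~\ref{lem_uniqueness}, its nonzero solution with zero initial datum is not renormalized.
\end{proof}

\end{document}
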